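\documentclass[11pt]{article}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\MSO}{\ensuremath{\mathrm{MSO}}}
\newcommand{\CMSO}{\ensuremath{\mathrm{CMSO}}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lt}{\mathsf{lt}}
\newcommand{\eq}{\mathsf{eq}}
\newcommand{\lin}{\mathsf{linear}}

\title{Deciding equivalence of CMSO-transductions\\ on graphs of bounded linear clique-width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give an algorithm that, given $k$ and two deterministic \CMSO-transductions, decides whether they output isomorphic graphs on every input of linear clique-width at most~$k$. Nothing is assumed about the output graphs. Earlier algorithms require the outputs to be words or forests, or replace isomorphism by a coarser relation. Our method also decides whether all outputs of a non-deterministic transduction are isomorphic. It rests on graph invariants that separate given $n$-vertex graphs of bounded linear clique-width and whose connection matrices have rank polylogarithmic in~$n$.
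\end{abstract}

\section{Introduction}

Transductions defined in monadic second-order logic (\MSO), or in its extension \CMSO{} with modular counting, play for graphs the role that finite-state transducers play for words. One of their main uses is to build decompositions. Tree-decompositions of bounded width can be transduced from graphs of bounded treewidth~\cite{BP16}. The analogous statement holds for bounded linear clique-width~\cite{BGP21} and, by a recent result of Siebertz~\cite{Sie26}, for bounded clique-width. Campbell, Guillon, Kant\'e, Kim and K\"ohler~\cite{CGKKK} transduce the modular, split and bi-join decompositions of a graph (see also~\cite{CK25}). Their transductions guess a colouring, but all successful guesses lead to isomorphic outputs.

Much less is known about verifying transductions. To say that two constructions agree, that a decoding undoes an encoding, or that the output does not depend on the guesses, is to say that certain graphs are isomorphic for every input. The \emph{equivalence problem} asks for an algorithm that checks such statements: given two deterministic transductions, do they always output isomorphic graphs? The inputs have to be restricted, as \MSO{} satisfiability is undecidable on the class of all graphs. So does non-determinism, as equivalence of non-deterministic word transducers is undecidable~\cite{Gri68}.

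The known positive results restrict the outputs too. For word-to-word transductions, decidability follows from a theorem of Gurari~\cite{Gur82} through~\cite{EH01}. Engelfriet and Maneth~\cite{EM06} allow inputs of bounded clique-width, provided that the outputs are words or ordered trees. Boiret, Pi\'orkowski and Schmude~\cite{BPS18} treat unordered forests, which they encode by polynomials. Boja\'nczyk and Schmude~\cite{BS20} study graph-to-graph transductions of bounded treewidth. They leave the problem open, and solve a variant in which isomorphism is relaxed. To the best of our knowledge, no algorithm was known for arbitrary graph outputs, even when the inputs are words.

One cannot simply search for a definable isomorphism. For instance, the positions of a word over $\{a,b\}$ can be joined into a path in their given order, or with all $a$-positions first. The two paths are isomorphic, but no formula defines an isomorphism between them for all words.

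\subsection{Our results}

We solve the problem for inputs of bounded linear clique-width and arbitrary graph outputs. Two transductions are \emph{equivalent on} a class if on each of its members they have the same outputs up to isomorphism. A transduction is \emph{$m$-valued on} a class if on each member it has at most $m$ outputs up to isomorphism.

\begin{thm}\label{thm:main}
Let $\mathcal G$ be the class of vertex-coloured graphs that have linear clique-width at most $k$ and satisfy a \CMSO-sentence $\psi$. The following problems about \CMSO-transductions that output graphs are decidable, with $k$ and $\psi$ part of the instance:
\begin{enumerate}
\item whether two deterministic transductions are equivalent on $\mathcal G$;
\item given $m$, whether a non-deterministic transduction is $m$-valued on $\mathcal G$;
\item whether two non-deterministic transductions, both $1$-valued on $\mathcal G$, are equivalent on~$\mathcal G$.
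\end{enumerate}
\end{thm}

The theorem covers word inputs, directed and coloured outputs, and transductions with edge-set quantifiers on graphs of bounded pathwidth (Remark~\ref{rem:variants}). In particular, it answers the question of~\cite{BS20} for bounded pathwidth. By results of Boja\'nczyk and Ohlmann~\cite{BO25} and of Courcelle and Oum~\cite{CO07}, every class of unbounded linear clique-width \CMSO-transduces all trees. Hence equivalence is decidable on every \CMSO-definable class that does not transduce all trees. We do not treat the remaining classes.

Our main technical contribution does not mention logic. A \emph{$k$-side} is a possibly empty graph whose vertices are labelled by vectors of $\F_2^k$. For $k$-sides $A$ and $B$, the graph $A\oplus B$ is their disjoint union, with $a\in A$ joined to $b\in B$ when their labels have scalar product~$1$. A function $h$ from graphs to a commutative ring has \emph{$k$-rank} at most $R$ if there are functions $\alpha_j,\beta_j$ into this ring such that
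\[
h(A\oplus B)=\sum_{j=1}^R\alpha_j(A)\,\beta_j(B)\qquad\text{for all $k$-sides $A,B$.}
\]
This bounds the rank of a connection matrix of $h$ in the sense of~\cite{KM14}. An \emph{invariant} is a function that takes equal values on isomorphic graphs.

\begin{thm}\label{thm:invariant}
From $k$ one can compute $C$ with the following property. Let $n\ge2$ and let $\cF$ be a set of at most $n$ graphs, each with at most $n$ vertices and of linear rank-width at most $k$. Then there is an integer-valued invariant of $k$-rank at most $C(\log_2 n)^C$ that takes distinct values on non-isomorphic members of $\cF$.
\end{thm}

Theorem~\ref{thm:main} follows because a shortest counterexample of length $n$ to an equivalence forces every invariant separating its two outputs to have rank $\Omega(n)$.

The proof of Theorem~\ref{thm:invariant} has two parts. First, we decompose the graph in a bounded number of rounds, where each partition is defined from boundedly many \emph{vertices}. The decompositions of~\cite{BGP21,Sie26} are defined from guessed sets, which allows exponentially many choices; we have only polynomially many at each node. Second, we attach a polynomial to each choice and add these polynomials up. The sum is an invariant. It loses no information if the summands are linearly independent, and we obtain independence of $s$ summands at a cost in rank that is polylogarithmic in $s$. The numberings of the interfaces between the parts still have exponentially many choices. Among these we single out the canonical ones as the lowest-order term of a polynomial modulo~$2$.

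Several ingredients come from elsewhere. Uncrossing minimum cuts is standard, and low-rank cuts are described with few parameters in~\cite{LowRank,OS26}. Lemma~\ref{lem:sparse} is a variant of the fact that the generator of Shpilka and Volkovich~\cite{SV15} hits sparse polynomials; see also~\cite{FSTW16,DKW21}. Isolating one of $s$ words by $\log s$ positions is an idea used by Arvind, Joglekar, Mukhopadhyay and Raja~\cite{AJMR17}. Computing with lowest-order terms is the principle of border rank~\cite{Bin80}, and the final rank argument goes back to weighted automata~\cite{Sch61}.

\subsection{Organization}

Section~\ref{sec:prelim} fixes the terminology. The decompositions are constructed in Section~\ref{sec:dec}. Theorem~\ref{thm:invariant} is proved in Section~\ref{sec:inv} and Theorem~\ref{thm:main} in Section~\ref{sec:equiv}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Graphs, cut-rank, numberings}

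Graphs are finite, simple and undirected, and $[K]=\{1,\dots,K\}$. The \emph{cut-rank} $\rho(Y)$ of $Y\subseteq V(G)$ is the rank over $\F_2$ of the adjacency matrix between $Y$ and its complement. It is symmetric and submodular~\cite{OS06}, that is, $\rho(Y)=\rho(V(G)\setminus Y)$ and
\[
\rho(Y\cup Z)+\rho(Y\cap Z)\le\rho(Y)+\rho(Z).
\]
In particular $\rho(Y\setminus Z)\le\rho(Y)+\rho(Z)$. If $\rho(Y)\le k$, then factorising the matrix gives $G=A\oplus B$ for $k$-sides with $V(A)=Y$, where the label of a vertex of $Y$ depends only on its row.

A graph has \emph{linear rank-width} at most $k$ if its vertices can be ordered so that every initial segment has cut-rank at most $k$. A class has bounded linear rank-width if and only if it has bounded linear clique-width. The only property of linear clique-width that our proofs use is the following~\cite{CE12}. Linear expressions of width $k$ are words over a finite alphabet, each vertex is created by one letter, and evaluating an expression is a deterministic \MSO-transduction.

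A \emph{$K$-coloured graph} $H$ is a graph with a map $V(H)\to[K]$. Uncoloured graphs are given the constant colour~$1$. Sides and $k$-rank are defined for $K$-coloured graphs as before, with $\oplus$ preserving colours. A partial function is extended by $0$ when we speak of its rank.

Let $Y\subseteq V(H)$. Two vertices of $Y$ lie in the same \emph{class of $Y$} if they have the same colour and the same neighbours outside $Y$. In an uncoloured graph, $Y$ has at most $2^{\rho(Y)}$ classes. We call $Y$ \emph{narrow} if it has at most $K$ classes. A \emph{numbering} of $Y$ is an injection $\sigma$ from its classes to $[K]$, and $H[Y,\sigma]$ is the subgraph induced by $Y$, recoloured according to $\sigma$. A subset of $Y$ has the same classes in $H[Y,\sigma]$ as in $H$.

\subsection{Logic and transductions}

We refer to~\cite{CE12} for \MSO{} and \CMSO. A \emph{deterministic transduction} with graph outputs is specified by a sentence defining its domain, a number $c$, and formulas that select vertices and edges on $c$ copies of the input universe. A \emph{non-deterministic transduction} first expands the input by a fixed number of arbitrary unary relations, and then applies a deterministic one. Transductions are effectively closed under composition. On words, \CMSO{} translates effectively into \MSO, and sentences define regular languages.

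The \emph{$q$-type} of a structure with a tuple of distinguished elements is the set of \MSO-formulas of quantifier rank at most $q$ that the tuple satisfies. For a fixed vocabulary and tuple length, the number of $q$-types is bounded by a computable function of $q$. We use the standard composition theorem.

\begin{lem}[see~\cite{Mak04,CE12}]\label{lem:FV}
Let $A,B$ be $k$-sides, $\bar a$ a tuple in $A$, and $\bar b$ a tuple in $B$. The $q$-types of $(A,\bar a)$ and $(B,\bar b)$ determine the $q$-type of $(A\oplus B,\bar a,\bar b)$. This remains true if the sides are linearly ordered and $A\oplus B$ is equipped with the concatenated order and a predicate for $V(A)$. The same holds for concatenation of words.
\end{lem}

A set or binary relation on a graph has \emph{complexity} at most $q$ if it is defined by an \MSO-formula of quantifier rank at most $q$ with at most $q$ vertices as parameters.

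\begin{cor}\label{cor:FV}
Let $R$ be a binary relation of complexity at most $q$ on a $K$-coloured graph $H$, and let $Y\subseteq V(H)$.
\begin{enumerate}
\item The number of distinct sets $\{y\notin Y: R(x,y)\}$ with $x\in Y$ is bounded by a computable function of $q$, $K$ and $\rho(Y)$.
\item For every numbering $\sigma$ of $Y$, the restriction of $R$ to $Y$ has complexity at most $q$ in $H[Y,\sigma]$.
\end{enumerate}
\end{cor}
\begin{proof}
Write $H=A\oplus B$ with $V(A)=Y$ as above, and let $\bar a$ list the parameters that lie in $Y$. The set in (1) depends only on the $q$-type of $(A,\bar a,x)$. For $x,y\in Y$, the truth of $R(x,y)$ depends only on the $q$-type of $(A,\bar a,x,y)$. Colours and labels in $A$ are functions of the colours in $H[Y,\sigma]$, which gives~(2).
\end{proof}

\section{Defining shallow decompositions from few vertices}\label{sec:dec}

In this section we decompose graphs of bounded linear rank-width. We use two kinds of nodes, named after the corresponding nodes of weakly-partitive trees (see~\cite{CGKKK}). Let $H$ be a non-empty $K$-coloured graph.
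\begin{itemize}
\item A \emph{linear division} of $H$ is an ordered partition $(X_1,\dots,X_m)$ of $V(H)$ into non-empty parts such that all $X_i$ and all $X_1\cup\dots\cup X_i$ are narrow. Its \emph{kind} is $\lin$. Its \emph{children} are the graphs $H[X_i,\sigma]$, for all $i$ and all numberings $\sigma$ of $X_i$. Its \emph{relation} consists of the pairs in $X_i\times X_j$ with $i\le j$.
\item A \emph{degenerate division} of $H$ consists of a symmetric relation $E$ on $[K]$ and a partition $\{X_1,\dots,X_m\}$ of $V(H)$ into non-empty parts, such that vertices in different parts are adjacent exactly when their colours are related by $E$. Its \emph{kind} is $E$. Its \emph{children} are the graphs $H[X_i]$ with the colours inherited from $H$. Its \emph{relation} is ``lying in the same part''.
\end{itemize}
Fix $K$ and $q$, and a finite set $\Phi$ containing, up to equivalence, all \MSO-formulas $\phi(x,y,z_1,\dots,z_q)$ of quantifier rank at most $q$. An \emph{option} of $H$ consists of a kind, a formula $\phi\in\Phi$ and a tuple $\bar z\in V(H)^q$, such that $\phi(x,y,\bar z)$ defines the relation of a division of that kind.

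Let $\cC_0$ be the class of one-vertex $K$-coloured graphs. An option is \emph{$e$-valid} if all children of its division belong to $\cC_e$, and $\cC_{e+1}$ is the class of graphs that have an $e$-valid option. By induction on $e$, membership in $\cC_e$ and $e$-validity are \MSO-definable, since a numbering can be described by $K$ set variables. One-vertex graphs belong to every $\cC_e$.

\begin{thm}\label{thm:dec}
From $k$ one can compute $K$, $q$ and $d$ such that every non-empty graph of linear rank-width at most $k$ belongs to $\cC_d$.
\end{thm}

For the rest of the section we fix such a graph $G$, and put $K=4^k$.

\subsection{Frames}

A \emph{frame} is a pair $(Z,Z')$ of vertex sets with $Z\subsetneq Z'$, joined by a chain $Z=Y_0\subset\dots\subset Y_m=Z'$ that adds one vertex at a time and satisfies $\rho(Y_i)\le k$ for all $i$. Thus $(\emptyset,V(G))$ is a frame. The \emph{body} of a frame is $Z'\setminus Z$, and its \emph{order} is
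\[
\lambda=\min\{\rho(Y): Z\subseteq Y\subseteq Z'\}\le k .
\]
The sets attaining this minimum are its \emph{minimisers}. By submodularity they are closed under union and intersection. A frame is \emph{tight} if $Z$ and $Z'$ are minimisers. For an integer $\mu$, it is \emph{$\mu$-prime} if $\rho(Y)>\mu$ whenever $Z\subsetneq Y\subsetneq Z'$.

\begin{lem}\label{lem:uncross}
Let $(Z,Z')$ be a frame and let $I\subsetneq J$, where $I$ is a minimiser or $Z$, and $J$ is a minimiser or $Z'$. Then $(I,J)$ is a frame.
\end{lem}
\begin{proof}
Let $Z\subseteq Y\subseteq Z'$ and let $M$ be a minimiser. The numbers $\rho(Y\cup M)$ and $\rho(Y\cap M)$ are at least $\lambda$ and have sum at most $\rho(Y)+\lambda$. Hence both are at most $\rho(Y)$. So the sets $(Y_i\cup I)\cap J$ form a suitable chain once repetitions are removed.
\end{proof}

We break up a frame $(Z,Z')$ with body $X$ by two kinds of \emph{steps}. A \emph{linear step} is a chain $Z=I_0\subsetneq\dots\subsetneq I_m=Z'$ in which all $(I_{j-1},I_j)$ are frames. When describing such a chain, we silently remove repetitions. A \emph{degenerate step} is a partition of $X$ into sets $P$ such that all $(Z,Z\cup P)$ are frames, and adjacency between vertices in different parts depends only on the classes of $X$ containing them. In both cases the bodies of the new frames partition $X$, and the relation of the step is defined as for divisions.

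Suppose that $Z$ and $Z'$ have complexity at most $c$ in $G$. Below, \emph{bounded} means bounded by a computable function of $k$ and $c$. We say that $(Z,Z')$ \emph{reduces} to frames with some property if there is a tree of steps that starts at $(Z,Z')$, has bounded height, uses only relations of bounded complexity in $G$, and ends in frames with that property. The sets forming each frame of the tree then have bounded complexity, as one further parameter specifies a part. Thus a bounded number of reductions can be composed.

\subsection{Tight frames}

Let $(Z,Z')$ be a tight frame of order $\lambda$ with body $X$. For $x,y\in X$, write $x\preceq y$ if every minimiser containing $y$ contains $x$. As the minimisers are closed under union and intersection and include $Z$ and $Z'$, they are exactly the sets $Z\cup I$ with $I\subseteq X$ down-closed for $\preceq$. This preorder has bounded complexity, because ``$\rho(Y)\le\lambda$'' says that certain minors of size $\lambda+1$ vanish.

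The equivalence classes of $\preceq$ are the \emph{pieces}. Write $x\prec y$ if $x\preceq y$ and $y\not\preceq x$. Two vertices lie in the same \emph{bundle} if they have the same $\prec$-predecessors and the same $\prec$-successors. A bundle is a union of pairwise incomparable pieces, and $\prec$ induces a partial order $\Pi$ on the bundles. We identify a set of bundles with its union. The \emph{width} of the frame is the largest size of an antichain of $\Pi$. The frame is \emph{flat} if it has only one bundle.

Let $I\subsetneq J$ be down-closed in $\Pi$. By Lemma~\ref{lem:uncross}, $(Z\cup I,Z\cup J)$ is a tight frame of order $\lambda$. Its preorder is the restriction of $\preceq$. Its bundles are therefore unions of bundles of $\Pi$, and its width is at most the largest size of an antichain in $J\setminus I$.

\begin{lem}\label{lem:width}
A tight frame has bounded width.
\end{lem}
\begin{proof}
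Let $D$ be an antichain of $\Pi$ and $I$ its down-closure. All $\prec$-successors of a vertex of $D$ lie outside $Z\cup I$, and this set has cut-rank $\lambda$. By Corollary~\ref{cor:FV}(1), the vertices of $D$ have boundedly many distinct sets of successors. All their predecessors lie in $Z\cup(I\setminus D)$, which is also a minimiser. Applying the corollary to its complement gives boundedly many sets of predecessors. These two sets determine the bundle.
\end{proof}

\begin{lem}\label{lem:layers}
A tight frame of order $\lambda$ reduces to flat frames of order $\lambda$.
\end{lem}
\begin{proof}
Let $w$ be the width. By Lemma~\ref{lem:width}, it suffices to reduce to tight frames of order $\lambda$ that are flat or have width less than $w$, and to repeat this at most $w$ times.

Put $I_0=\emptyset$. Let $I_{j+1}$ consist of the bundles that are not strictly above all members of $I_j$, together with the minimal elements of $\Pi\setminus I_j$. These sets are down-closed and grow strictly until they reach $\Pi$. So the sets $Z\cup I_j$ form a linear step, whose parts are the \emph{layers} $\Lambda_j=I_j\setminus I_{j-1}$.

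We check that this step has bounded complexity. If $j\ge i+2$, then by construction every bundle of $\Lambda_i$ is strictly below every bundle of $\Lambda_j$. Moreover, if $j\ge1$ and $\Lambda_{j+1}\neq\emptyset$, then some bundle of $\Lambda_j$ is below a bundle of $\Lambda_{j+1}$. Indeed, a minimal element of $\Pi\setminus I_j$ is not minimal in $\Pi\setminus I_{j-1}$, as otherwise it would belong to $I_j$.

Colour $\Lambda_j$ by $j\bmod4$. Then $x$ and $y$ lie in the same layer if and only if they have the same colour and no $z$ of another colour satisfies $x\prec z\prec y$ or $y\prec z\prec x$. Of two distinct layers, the earlier one is the one that has a vertex below a vertex of the other. A formula can thus quantify over a $4$-colouring, verify that these rules give an ordered partition, and verify that its initial unions satisfy the recurrence for the $I_j$. The recurrence has only one solution, so this formula defines the relation of the step.

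Next we break up a layer $\Lambda_{j+1}$. Let $M_1,\dots,M_t$ be the maximal elements of $I_j$, so that $t\le w$. Put $J_0=I_j$, and obtain $J_l$ from $J_{l-1}$ by adding all bundles that are not strictly above $M_l$. Each $J_l$ is down-closed and contained in $I_{j+1}$. The bundles in $J_l\setminus J_{l-1}$ lie outside $I_j$, so they are incomparable with $M_l$. Hence they contain no antichain of size $w$. The bundles in $I_{j+1}\setminus J_t$ are minimal in $\Pi\setminus I_j$. There are at most $w$ of them, and we add them one at a time, which gives flat frames. This second linear step is defined with at most $2w+1$ further parameters.
\end{proof}

\begin{lem}\label{lem:flat}
A flat frame of order $\lambda$ reduces to $\lambda$-prime frames.
\end{lem}
\begin{proof}
For every union $U$ of pieces, $Z\cup U$ is a minimiser, so $\rho(U)\le2k$. Let $\mathbf A$ be the adjacency matrix of $G$. Choose $S,T\subseteq X$ of equal size, as large as possible, such that no piece meets both and $\mathbf A[S,T]$ is invertible over $\F_2$; empty sets are allowed. Taking for $U$ the union of the pieces that meet $S$ shows $|S|\le2k$.

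Make a linear step that adds the pieces meeting $S\cup T$ one at a time, and then the union $X'$ of the remaining pieces. Let $x,y\in X'$ lie in different pieces. By maximality, $\mathbf A[S\cup\{x\},T\cup\{y\}]$ is singular, which means that
\[
\mathbf A[x,y]=\mathbf A[x,T]\;\mathbf A[S,T]^{-1}\,\mathbf A[S,y].
\]
The right-hand side depends only on the classes of $X'$ that contain $x$ and $y$. So, if $X'\ne\emptyset$, its partition into pieces is a degenerate step. Both steps have bounded complexity. Each resulting frame has a single piece as its body. No minimiser separates a piece, so these frames are $\lambda$-prime.
\end{proof}

\subsection{The decomposition}

\begin{proof}[Proof of Theorem~\ref{thm:dec}]
Consider a frame $(Z,Z')$ of order $\lambda$, with least minimiser $I$ and greatest minimiser $J$. In the linear step $Z\subseteq I\subseteq J\subseteq Z'$, the outer frames are $\lambda$-prime and the middle one is tight of order $\lambda$. By Lemmas~\ref{lem:layers} and~\ref{lem:flat}, $(Z,Z')$ reduces to $\lambda$-prime frames.

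Take a $\lambda$-prime frame with chain $Y_0\subset\dots\subset Y_m$, where $m\ge2$. The linear step $Y_0\subset Y_1\subseteq Y_{m-1}\subset Y_m$ is defined with two further parameters. Its outer frames have one-vertex bodies, and its middle frame, if present, has order greater than $\lambda$. Hence every frame reduces to frames that have a one-vertex body or a larger order.

Orders lie between $0$ and $k$. Starting from $(\emptyset,V(G))$ and repeating the reduction $k+1$ times, we get a tree of steps ending in one-vertex bodies. Its height is at most $d$ and its relations have complexity at most $q$ in $G$, for numbers $d$ and $q$ computable from $k$.

We show by induction on $e$ that, if a node of height at most $e$ has body $X$, then $G[X,\sigma]\in\cC_e$ for all numberings $\sigma$ of $X$. This is clear for leaves. At an inner node, Corollary~\ref{cor:FV}(2) shows that the relation of the step has complexity at most $q$ in $G[X,\sigma]$.

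In a linear step, the parts and their initial unions are differences of two sets of cut-rank at most $k$. They are therefore narrow, and the step is a linear division of $G[X,\sigma]$. A degenerate step is a degenerate division of $G[X,\sigma]$, and the classes of a part $P$ are the non-empty intersections of $P$ with the classes of $X$. In both cases every child has the form $G[P,\sigma']$ for a part $P$ and a numbering $\sigma'$ of $P$, and so belongs to $\cC_{e-1}$. At the root we obtain $G\in\cC_d$.
\end{proof}

\section{Constructing low-rank invariants from decompositions}\label{sec:inv}

In this section we prove Theorem~\ref{thm:invariant}. Fix $k$, $n$ and $\cF$, and take $K,q,d$ from Theorem~\ref{thm:dec}. All implicit constants are computable from $k$, and \emph{polylogarithmic} means at most $C(\log_2n)^C$ for such a constant $C$.

Let $\cF_d$ be the set of non-empty members of $\cF$. For $e=d-1,\dots,0$, let $\cD_e$ be the set of pairs $(H,D)$ where $H\in\cF_{e+1}$ and $D$ is the division given by an $e$-valid option of $H$. Let $\cF_e\subseteq\cC_e$ be the set of all children of these divisions. We take all these sets up to isomorphism, where an isomorphism of pairs preserves the kind and the relation. A graph with at most $n$ vertices has $n^{O(1)}$ options, so all the sets have size $n^{O(1)}$. Fix $r=O(\log n)$, $r\ge1$, with $|\cD_e|<2^r$ for all $e$.

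Let $P$ be a non-zero integer polynomial or integer vector. Its \emph{reduction} $\overline P$ is obtained by dividing $P$ by the largest power of $2$ that divides it, and then reducing modulo~$2$. Thus $\overline P\ne0$, and $\overline{PQ}=\overline P\,\overline Q$ for polynomials. We call a family of integer polynomials \emph{independent} if its members are non-zero and their reductions are linearly independent over $\F_2$.

\begin{rem}\label{rem:sums}
Choose disjoint non-empty subfamilies of an independent family, and add up each of them with positive integer coefficients. The resulting sums are independent. Indeed, the reduction of each sum is a non-zero linear combination of the reductions of its own summands. This holds even when the coefficients are even.
\end{rem}

\begin{thm}\label{thm:levels}
For every $e\le d$ there is an invariant $h_e$ on $\cC_e$, with values in a polynomial ring over $\Z$ in finitely many variables, such that:
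\begin{enumerate}
\item the polynomials $h_e(H)$, $H\in\cF_e$, are independent;
\item these polynomials have degree $n^{O(1)}$;
\item $h_e$ has polylogarithmic $k$-rank.
\end{enumerate}
\end{thm}

For $e=0$, we map the vertex of colour $c$ to a variable $x_c$. This function has $k$-rank at most~$2$, since one of the two sides must be empty. From now on we assume that $h=h_e$ has been constructed, with values in $\Z[\x]$, and that $e<d$.

We will define a polynomial $w(H,D)$ for every division $D$ of a graph $H$ whose children lie in $\cC_e$. It will depend only on the isomorphism type of $(H,D)$. We then put
\begin{equation}\label{eq:h}
h_{e+1}(H)=\sum_{o}t_{\operatorname{kind}(o)}\;w(H,D_o),
\end{equation}
where $o$ ranges over the $e$-valid options of $H$, $D_o$ is the division given by $o$, and there is one new variable $t_\kappa$ for each kind $\kappa$. The polynomials $w(H,D)$ use disjoint copies $\x^{(0)},\dots,\x^{(r)}$ of the variables $\x$. We write $P^{(l)}$ for the polynomial $P\in\Z[\x]$ written in the variables $\x^{(l)}$. All other variables introduced below are new.

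\subsection{Degenerate divisions}

For a degenerate division $D$ with parts $X_1,\dots,X_m$, define
\[
w(H,D)=\prod_{i=1}^m\;\sum_{l=1}^r\xi_l\,h(H[X_i])^{(l)} .
\]
A linear relation between few such products is a polynomial identity with few monomials. The next lemma excludes these.

\begin{lem}\label{lem:sparse}
Let $\F$ be an algebraically closed field of characteristic $2$, and let $g_1,\dots,g_p\in\F[\x]$ be linearly independent. For $j\ge0$ put $G_{c,j}=\sum_{l=1}^j\xi_l\,g_c^{(l)}$. Every non-zero $P\in\F[s_1,\dots,s_p]$ with $P(G_{1,j},\dots,G_{p,j})=0$ has at least $2^j$ monomials.
\end{lem}
\begin{proof}
We use induction on $j$, for all $p$ and $g_1,\dots,g_p$ at once. The case $j=0$ is trivial, so let $j\ge1$. The $G_{c,j}$ are non-zero. Dividing $P$ by a variable or taking a square root, when possible, therefore preserves both the identity and the number of monomials. As $P$ is not constant, either operation lowers its degree. So we may assume that no variable divides $P$ and that $P$ is not a square. Then $\partial_cP\neq0$ for some $c$, where $\partial_c=\partial/\partial s_c$.

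Differentiating the identity with respect to $\xi_j$ and then setting $\xi_j=0$ gives
\[
\sum_{i=1}^p g_i^{(j)}\cdot(\partial_iP)(G_{1,j-1},\dots,G_{p,j-1})=0 .
\]
The second factors do not involve $\x^{(j)}$, so by linear independence they all vanish. By induction $\partial_cP$ has at least $2^{j-1}$ monomials. Hence at least $2^{j-1}$ monomials of $P$ contain $s_c$.

Now choose a point $a$ with $g_c(a)\ne0$, and substitute $\x^{(j)}=a$ and $\xi_j=-G_{c,j-1}/g_c(a)$. This turns $G_{c,j}$ into $0$. For $i\ne c$ it turns $G_{i,j}$ into $\sum_{l<j}\xi_l\,\tilde g_i^{(l)}$, where
\[
\tilde g_i=g_i-\frac{g_i(a)}{g_c(a)}\,g_c .
\]
The $\tilde g_i$ are linearly independent, and $P|_{s_c=0}$ is non-zero. By induction, at least $2^{j-1}$ monomials of $P$ do not contain $s_c$.
\end{proof}

\begin{lem}\label{lem:degenerate}
For each $E$, the polynomials $w(H,D)$ with $(H,D)\in\cD_e$ of kind $E$ are independent.
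\end{lem}
\begin{proof}
Let $g_1,\dots,g_p$ be the reductions of the values of $h$ on $\cF_e$. They remain linearly independent over the algebraic closure of $\F_2$. The reduction of $w(H,D)$ is $\prod_cG_{c,r}^{m_c}$, where $m_c$ counts the parts that induce the $c$-th member of $\cF_e$. Given $E$, these multiplicities determine $(H,D)$ up to isomorphism. A non-trivial linear relation would thus give a non-zero polynomial with fewer than $2^r$ monomials that vanishes at $(G_{c,r})_c$, contrary to Lemma~\ref{lem:sparse}.
\end{proof}

\subsection{Selecting numberings}

In a linear division, we must choose a numbering of each part in an invariant way. We would like to sort the numberings by the isomorphism types of the resulting graphs, but an arbitrary comparison of types need not have low rank. So we give the types short names, and arrange for the sorted order to appear as a lowest-order term.

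\begin{lem}\label{lem:names}
There are $L=O(\log n)$ and an invariant $\nu\colon\cC_e\to\Z^L$ such that each coordinate of $\nu$ has polylogarithmic $k$-rank, and the vectors $\nu(H)$, $H\in\cF_e$, are non-zero and have pairwise distinct reductions.
\end{lem}
\begin{proof}
Multiply together the polynomials $\overline{h(H)}$, $H\in\cF_e$, and their pairwise differences. The product is non-zero and has degree $n^{O(1)}$. Choose $L=O(\log n)$ such that $2^L$ exceeds this degree. Then the product is non-zero at some point with coordinates in $\F_{2^L}$.

Let $f\in\Z[\theta]$ be monic of degree $L$ and irreducible modulo $2$, and put $\mathcal O=\Z[\theta]/(f)$. Since $\mathcal O/2\mathcal O\cong\F_{2^L}$, we can lift the point to $\mathcal O$. Evaluation at the lift is a ring homomorphism $\chi\colon\Z[\x]\to\mathcal O$. Let $\nu(H)$ be the coordinate vector of $\chi(h(H))$ in the basis $1,\theta,\dots,\theta^{L-1}$.

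For $H\in\cF_e$, write $h(H)=2^vP$ with $P$ not divisible by $2$. Modulo $2$, $\chi(P)$ is the value of $\overline{h(H)}$ at the chosen point. These values are non-zero and distinct, and their coordinate vectors are the reductions $\overline{\nu(H)}$. Finally, each coordinate of a product $\chi(\alpha)\chi(\beta)$ is a bilinear form in the $L$ coordinates of the two factors. So the $k$-rank of a coordinate of $\nu$ is at most $L$ times that of $h$.
\end{proof}

We call $\overline{\nu(H)}\in\F_2^L$ the \emph{name} of $H\in\cF_e$. Of two distinct names, the \emph{earlier} is the one with a $1$ at the first coordinate where they differ. This is a linear order. For $a,b\in\Z^L$, define polynomials in variables $\eps$ and $\eta$ by
\[
\lt(a,b)=\sum_{i,j=1}^L\eps^i\eta^j\,a_i^2\,b_j(b_j-b_i),
\qquad
\eq(a,b)=\eps^{L+1}\sum_{i,j=1}^L\eta^{i+j}a_i^2\,b_j^2 .
\]
Let $X$ be a narrow set in a graph $H$ such that all $H[X,\sigma]$ lie in $\cC_e$, and put $a^\sigma=\nu(H[X,\sigma])$. For a total preorder $\omega$ on the numberings of $X$, define
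\[
c_X(\omega)=\prod_{\sigma\text{ strictly before }\tau}\lt(a^\sigma,a^\tau)\;\cdot\prod_{\{\sigma,\tau\}\text{ tied},\ \sigma\neq\tau}\eq(a^\sigma,a^\tau).
\]
If all $H[X,\sigma]$ lie in $\cF_e$, the \emph{correct preorder} is the one that compares numberings by the names of these graphs. The \emph{$\eps$-order} of a polynomial is the least exponent of $\eps$ in it, and is $\infty$ for the zero polynomial.

\begin{lem}\label{lem:select}
Suppose that all $H[X,\sigma]$ lie in $\cF_e$. There is an integer $v$ such that $2^v$ divides $c_X(\omega)$ for every $\omega$, and the $\eps$-order of $c_X(\omega)/2^v\bmod2$ is finite for the correct preorder and strictly larger for every other preorder.
\end{lem}
\begin{proof}
Each unordered pair of numberings contributes one factor to $c_X(\omega)$. Both $\lt$ and $\eq$ are homogeneous of degree $2$ in each argument. Hence removing from every $a^\sigma$ its largest power of $2$ divides all $c_X(\omega)$ by the same number $2^v$. Modulo $2$, we may then replace the vectors by the names. For names $a$ and $b$ we have, over $\F_2$,
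\[
\lt(a,b)=\Big(\sum_ia_i(1-b_i)\eps^i\Big)\Big(\sum_jb_j\eta^j\Big).
\]
Names are non-zero, so $\eq(a,b)$ has $\eps$-order $L+1$. If $a=b$, then $\lt(a,b)=\lt(b,a)=0$. If $a$ is earlier than $b$ and they first differ at $i$, then $\lt(a,b)$ has $\eps$-order $i\le L$, while $\lt(b,a)$ has a larger one. So for every pair, the correct one of the three possible factors has finite and strictly smallest $\eps$-order. Orders add under multiplication, and the lemma follows.
\end{proof}

\subsection{Linear divisions}

Let $D=(X_1,\dots,X_m)$ be a linear division of $H$ with children in $\cC_e$, and put $Y_i=X_1\cup\dots\cup X_i$. A class of $Y_{i-1}$ and a class of $X_i$ are either completely adjacent or completely non-adjacent, and each is contained in a class of $Y_i$. For numberings $\pi,\sigma,\pi'$ of $Y_{i-1},X_i,Y_i$, the \emph{table} $\operatorname{tab}_i(\pi,\sigma,\pi')$ records these adjacencies and inclusions in terms of the numbers. It also records which numbers are used, and the colours in $H$ of all the classes. There are boundedly many possible tables, and we fix a linear order on them.

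Let $\bar\omega=(\omega_1,\dots,\omega_m)$, where $\omega_i$ is a total preorder on the numberings of $X_i$. Consider all words
\[
\operatorname{tab}_1(\pi_0,\sigma_1,\pi_1)\ \cdots\ \operatorname{tab}_m(\pi_{m-1},\sigma_m,\pi_m),
\]
where $\pi_i$ is any numbering of $Y_i$ and $\sigma_i$ is an $\omega_i$-minimal numbering of $X_i$. Let $T(\bar\omega)=T_1\cdots T_m$ be the lexicographically least of them.

\begin{rem}\label{rem:scan}
The word $T(\bar\omega)$ can be found from left to right with bounded memory. Let $S_i$ be the set of numberings $\pi_i$ that end a choice $\pi_0,\sigma_1,\dots,\pi_i$ producing $T_1\cdots T_i$. Then $S_0$ contains only the empty numbering. Every partial choice extends to a full one. Hence $T_i$ is the least table $\operatorname{tab}_i(\pi,\sigma,\pi')$ with $\pi\in S_{i-1}$ and $\sigma$ $\omega_i$-minimal, and $S_i$ is the set of those $\pi'$ for which it is attained.
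\end{rem}

The \emph{shape} of $X_i$ is the isomorphism type of the uncoloured graph induced by $X_i$, together with its partition into classes. It determines the multiset of isomorphism types of the graphs $H[X_i,\sigma]$, and any one of these types determines the shape. Thus
\[
u_i=\sum_\sigma h(H[X_i,\sigma])
\]
depends only on the shape of $X_i$. By Remark~\ref{rem:sums}, the polynomials obtained in this way from the distinct shapes occurring in $\cD_e$ are independent.

If $(H,D)\in\cD_e$, its \emph{code} is the word whose $i$-th letter is the pair formed by $T_i$ and the shape of $X_i$. Here $T_1\cdots T_m=T(\bar\omega)$ for the correct preorders $\bar\omega$.

\begin{lem}\label{lem:code}
Linear divisions in $\cD_e$ with the same code are isomorphic.
\end{lem}
\begin{proof}
Let $(H,D)$ and $(H',D')$ have the same code, and take numberings $\pi_i,\sigma_i$ and $\pi'_i,\sigma'_i$ that produce its tables. The graphs $H[X_i,\sigma_i]$ and $H'[X'_i,\sigma'_i]$ both have the earliest name that their common shape allows. So there is an isomorphism $\iota_i$ between them. By induction on $i$, equality of the tables shows that $\iota_1\cup\dots\cup\iota_i$ is an isomorphism from $H[Y_i,\pi_i]$ to $H'[Y'_i,\pi'_i]$. The tables record the original colours, so for $i=m$ we obtain an isomorphism from $(H,D)$ to $(H',D')$.
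\end{proof}

We now define a polynomial that inspects up to $r$ positions of the division. For $I=\{i_1<\dots<i_j\}\subseteq[m]$, let $\ell_I(i)$ be the number of elements of $I$ smaller than $i$. Using variables $y_0,\dots,y_r$, and a variable $\zeta_{l,T'}$ for each $l\in[r]$ and each table $T'$, put
\begin{align*}
W(T_1\cdots T_m)&=\sum_{\substack{I=\{i_1<\dots<i_j\}\subseteq[m]\\0\le j\le r}}\ \prod_{l=1}^j\zeta_{l,T_{i_l}}\,u_{i_l}^{(l)}\ \prod_{i\notin I}y_{\ell_I(i)}\,u_i^{(0)},\\
w(H,D)&=\sum_{\bar\omega}\ \Big(\prod_{i=1}^mc_{X_i}(\omega_i)\Big)\,W(T(\bar\omega)).
\end{align*}
This definition makes no choice inside $H$, and it does not require $(H,D)\in\cD_e$.

\begin{lem}\label{lem:linear}
The polynomials $w(H,D)$ with $(H,D)\in\cD_e$ of kind $\lin$ are independent.
\end{lem}
\begin{proof}
For a code $z$, let $W_z$ be the polynomial over $\F_2$ given by the formula for $W$, using the tables of $z$ and the reductions $\overline{u_i}$ belonging to the shapes of $z$. It involves neither $\eps$ nor $\eta$. We first show that the $W_z$ are linearly independent over $\F_2[\eta]$.

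Suppose that $\sum_z\gamma_zW_z=0$, where the sum runs over a non-empty set of codes and all $\gamma_z\in\F_2[\eta]$ are non-zero. Keep the codes of one length $m$ that occurs. While at least two remain, pick a position where they do not all agree, and keep those that have there a least frequent one of the occurring letters. Each round at least halves their number, which is initially less than $2^r$. We obtain positions $i_1<\dots<i_j$ with $j\le r$, and letters prescribed at these positions, matched by exactly one code $z$ of length $m$ in the sum.

A monomial in the variables $\zeta$ and $y$ determines the number of inspected positions, the gaps around them and the tables at them. Extract the coefficient of the monomial that corresponds to $m$, to $i_1,\dots,i_j$ and to the prescribed tables. Then, for each $l\in[j]$, apply in the variables $\x^{(l)}$ a linear functional that is $1$ on the reduced polynomial of the shape prescribed at $i_l$, and $0$ on those of the other shapes. Only the term of $z$ survives. It equals $\gamma_z\prod_{i\notin\{i_1,\dots,i_j\}}\overline{u_i}^{\,(0)}\neq0$, a contradiction.

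Now let $(H,D)\in\cD_e$ have code $z$. Every summand of $W$ contains exactly one copy of each $u_i$. So we can divide $w(H,D)$ by the largest power of $2$ in each $u_i$, and by the powers $2^v$ that Lemma~\ref{lem:select} gives for the parts. Reduce the quotient modulo $2$. By that lemma, its lowest-order term in $\eps$ comes from the correct preorders alone. This term has the form $\eps^o\gamma\,W_z$ with $0\ne\gamma\in\F_2[\eta]$. It is non-zero, so the polynomial we computed is $\overline{w(H,D)}$.

Suppose that these reductions satisfy a non-trivial linear relation, and take the least exponent $o$ among those that appear in it. By Lemma~\ref{lem:code}, their codes are distinct. The coefficient of $\eps^o$ is then a non-trivial relation between the $W_z$ over $\F_2[\eta]$, which is impossible.
\end{proof}

\subsection{Bounding the rank}

It remains to bound the $k$-rank. The cut between $A$ and $B$ is unrelated to the divisions of $A\oplus B$. However, a definable division crosses it only a bounded number of times.

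\begin{lem}\label{lem:rank}
The function $h_{e+1}$ defined by \eqref{eq:h} has polylogarithmic $k$-rank.
\end{lem}
\begin{proof}
It suffices to treat the options with a fixed kind and a fixed formula $\phi$. Fix a linear order on every side, and order $H=A\oplus B$ by putting $A$ first. For a tuple $\bar z$ of parameters, let $\bar a$ and $\bar b$ be its subtuples in $A$ and in $B$.

\smallskip\noindent\emph{Runs.}
Call a part of the division \emph{mixed} if it meets both sides. Distinct mixed parts have distinct intersections with $B$. By Corollary~\ref{cor:FV}(1), there are boundedly many of them. In a linear division, a \emph{run} is either a mixed part or a maximal sequence of consecutive parts contained in one side. Between any two runs contained in $A$ lies a vertex of $B$, so these runs are followed by different subsets of $B$. The same corollary, applied to both sides, shows that the number of runs is bounded.

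\smallskip\noindent\emph{Cases.}
The \emph{default numbering} of a narrow set numbers its classes $1,2,\dots$ in the order of their least vertices. We describe any other numbering by the injection that carries the default numbers to it. The \emph{default table} of a part $X_i$ is its table for the default numberings of $Y_{i-1}$, $X_i$ and $Y_i$. It determines all values of $\operatorname{tab}_i$.

Each of the following is expressed by an \MSO-formula with parameters $\bar z$, in $H$ equipped with the order and a predicate for $A$:
\begin{itemize}
\item $\bar z$ gives an $e$-valid option;
\item $x$ belongs to the $j$-th run, or to the $j$-th mixed part in the order of least vertices;
\item the class of $x$ in its part has a given default number;
\item the part of $x$ has a given default table.
\end{itemize}
Only boundedly many values of $j$ are needed. Let $Q$ be a constant that exceeds the quantifier ranks of $\phi$ and of these formulas. A \emph{case} specifies which parameters lie in $A$, and the $Q$-types of the ordered sides $(A,\bar a)$ and $(B,\bar b)$. There are boundedly many cases. By Lemma~\ref{lem:FV}, a case determines whether the option is $e$-valid and how many parts are mixed. For a linear division it also determines the number of runs, the sides met by each run, and the default tables of the mixed parts.

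Fix a case in which the option is $e$-valid. Call an object \emph{left} if it is a function of $(A,\bar a)$, and \emph{right} if it is a function of $(B,\bar b)$. By Lemma~\ref{lem:FV}, the relations that $\phi$ and the above formulas define on $A$ are left, and those they define on $B$ are right. Call a polynomial-valued function \emph{short} if it is a sum of polylogarithmically many products of a left and a right function. A sum of polylogarithmically many short functions is short, and so is a product of boundedly many.

It suffices to show that $w(H,D)$ is short. Indeed, we can then sum the left factors over all tuples $\bar a$ of the prescribed type, sum the right factors over all such $\bar b$, and add up the cases.

\smallskip\noindent\emph{Children.}
A child on a part contained in $A$ is a left object, and a child on a part contained in $B$ is a right object. A child on a mixed part, with its numbering described by a fixed injection if the division is linear, has the form $A'\oplus B'$. Here $A'$ and $B'$ are obtained from $A$ and $B$ by restricting and recolouring, with the labels unchanged. The side $A'$ is left and the side $B'$ is right. By the induction hypothesis and Lemma~\ref{lem:names}, the values on this child of every $h^{(l)}$ and of every coordinate of $\nu$ are short.

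For a degenerate division, $w(H,D)$ is therefore the product of a left factor, a right factor and boundedly many short factors. So it is short.

\smallskip\noindent\emph{Linear divisions.}
We write $w(H,D)$ as a matrix product. Rows and columns are indexed by pairs $(S,l)$, where $0\le l\le r$ and $S$ is a set of injections from initial segments of $[K]$ to $[K]$. There are $O(r)$ such pairs. To define the matrix $N_i$, start from the zero matrix. Consider every non-empty $S$ that describes a set of numberings of $Y_{i-1}$, and every total preorder $\omega$ on the numberings of $X_i$. Let $T$ and $S'$ be the table and the set that the rule in Remark~\ref{rem:scan} produces from $S$ and $\omega$. For each $l$, add
\begin{align*}
&c_{X_i}(\omega)\,y_l\,u_i^{(0)}&&\text{to the entry }\big((S,l),(S',l)\big),\\
&c_{X_i}(\omega)\,\zeta_{l+1,T}\,u_i^{(l+1)}&&\text{to the entry }\big((S,l),(S',l+1)\big),\text{ if }l<r.
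\end{align*}
Expanding the product shows that $w(H,D)$ is the sum of the entries in row $(S_0,0)$ of $N_1\cdots N_m$.

The matrix $N_i$ depends only on the default table of $X_i$ and on the children on $X_i$. Hence the product over a run contained in $A$ is left, and the product over a run contained in $B$ is right. For a mixed part, each $\lt$ or $\eq$ is a sum of $O(L^2)$ products of four coordinates of $\nu$, with fixed coefficients. Each $c_{X_i}(\omega)$ has boundedly many such factors, so all entries of $N_i$ are short. Grouping the matrices by runs, we have written $N_1\cdots N_m$ as a product of boundedly many matrices of dimension $O(\log n)$ with short entries. Its entries are therefore short.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:levels}]
An isomorphism of graphs induces a bijection between their $e$-valid options, so $h_{e+1}$ is an invariant. By Lemmas~\ref{lem:degenerate} and~\ref{lem:linear}, the polynomials $t_{\operatorname{kind}(D)}\,w(H,D)$ with $(H,D)\in\cD_e$ are independent. Each $H\in\cF_{e+1}$ has an $e$-valid option, and non-isomorphic graphs use disjoint subsets of $\cD_e$. So Remark~\ref{rem:sums} gives~(1). A division in $\cD_e$ has at most $n$ parts, each contributing degree $n^{O(1)}$, which gives~(2). Lemma~\ref{lem:rank} is~(3).
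\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:invariant}]
Extend $h_d$ by $0$ outside $\cC_d$. By Theorems~\ref{thm:dec} and~\ref{thm:levels}, it has polylogarithmic $k$-rank and takes distinct values on non-isomorphic members of $\cF$, including the empty graph. Substitute integers for the variables so that these finitely many values stay distinct. This does not increase the $k$-rank.
\end{proof}

\section{Deciding equivalence of transductions}\label{sec:equiv}

\subsection{Shortening counterexamples}

We first consider word inputs, and show that non-isomorphisms between outputs are always witnessed by a short word.

\begin{thm}\label{thm:short}
Given deterministic \CMSO-transductions $f_1,\dots,f_m$ from words to graphs, one can compute $N$ with the following property. Let $P\subseteq[m]^2$. If some word $z$ in the common domain satisfies $f_i(z)\not\cong f_j(z)$ for all $(i,j)\in P$, then so does such a word of length at most $N$.
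\end{thm}
\begin{proof}
We may assume that the transductions are given by \MSO-formulas of quantifier rank at most $Q$, and use $c$ copies. Let $p$ bound the number of $Q$-types of words.

Consider a word $uv$ in the common domain. By Lemma~\ref{lem:FV}, the subgraph of $f_i(uv)$ induced by the copies of positions of $u$ depends only on $u$ and the $Q$-type of $v$. The symmetric statement holds for $v$. Whether a copy of a position $x$ of $u$ is adjacent to a copy of a position $y$ of $v$ depends only on the two copy indices and on the $Q$-types of $(u,x)$ and $(v,y)$. Label the first vertex by the unit vector indexed by its copy index and type. Label the second by the vector that lists the pairs of an index and a type to which it is adjacent. For a computable $k$, we obtain $k$-sides such that
\begin{equation}\label{eq:cut}
f_i(uv)=A_i(u,\operatorname{type}v)\oplus B_i(v,\operatorname{type}u).
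\end{equation}
Ordering the vertices by the positions they copy shows that all outputs on the common domain have linear rank-width at most $k+c$. We replace $k$ by $k+c$, padding the labels with zeros. Let $C$ be given by Theorem~\ref{thm:invariant}.

Let $z$ be a shortest word with the property in the statement, and suppose that its length $\ell$ is at least $2$. Apply Theorem~\ref{thm:invariant} to $\cF=\{f_1(z),\dots,f_m(z)\}$ with $n=\max(m,c\ell)$, and let $h$ be the resulting invariant. On the common domain define
\[
\Delta(z')=\prod_{(i,j)\in P}\big(h(f_i(z'))-h(f_j(z'))\big).
\]
Then $\Delta(z)\ne0$. On a shorter word $z'$, some pair in $P$ gives isomorphic graphs, so $\Delta(z')=0$.

There are $t\ge(\ell-1)/p^2$ factorisations $z=u_1v_1=\dots=u_tv_t$ into non-empty words, with $|u_1|<\dots<|u_t|$, in which all $u_a$ have the same $Q$-type and all $v_b$ have the same $Q$-type. Every word $u_av_b$ has the $Q$-type of $z$, and so lies in the common domain. It equals $z$ if $a=b$, and is shorter than $z$ if $a<b$. Hence the matrix $\big(\Delta(u_av_b)\big)_{a,b}$ is triangular with non-zero diagonal, and has rank $t$.

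On the other hand, by \eqref{eq:cut}, each matrix $\big(h(f_i(u_av_b))\big)_{a,b}$ has rank at most $C(\log_2n)^C$. Rank is subadditive, and it is submultiplicative under entrywise products. Therefore
\[
\frac{\ell-1}{p^2}\;\le\;\Big(2C\big(\log_2\max(m,c\ell)\big)^C\Big)^{m^2}.
\]
This gives a computable bound on $\ell$.
\end{proof}

\subsection{Application to graph-to-graph transductions}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Compose each transduction with the evaluation of linear expressions of width $k$, and restrict its domain by $\psi$. The colours of a vertex, including any guessed unary relations, are written on the letter that creates it. We may thus assume that the inputs are words.

For (2), let each letter carry $m+1$ independent guesses, and let $f_i$ be the deterministic transduction that uses the $i$-th guess. The given transduction fails to be $m$-valued exactly when $f_1,\dots,f_{m+1}$ are all defined on some word and have pairwise non-isomorphic outputs on it. By Theorem~\ref{thm:short}, it suffices to test the words up to a computable length.

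For (3), the words on which a transduction has an output form an effectively regular language. We first check that the two languages are equal. If they are, let each letter carry one guess for each of the two transductions, which gives deterministic transductions $f_1$ and $f_2$. As both given transductions are $1$-valued, they are inequivalent exactly when $f_1(z)\not\cong f_2(z)$ for some $z$ in the common domain. This is again decided by Theorem~\ref{thm:short}. Finally, (1) is a special case of~(3).
\end{proof}

\begin{rem}\label{rem:variants}
The outputs may be structures with unary and binary relations. To encode such a structure by a graph, create for each element $a$ a vertex $a$, and for each binary relation $R$ two neighbours $a_R^-$ and $a_R^+$ of it. Join $a_R^-$ to $b_R^+$ whenever $R(a,b)$ holds. Then attach to every vertex at least two pendant vertices, whose number encodes its role and its unary relations. This is a deterministic \MSO-transduction that preserves and reflects isomorphism.

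A transduction with edge-set quantifiers is a transduction between coloured incidence graphs. The incidence graphs of graphs of pathwidth at most $k$ form an \MSO-definable class of bounded pathwidth, and hence of bounded linear clique-width~\cite{CE12}. So Theorem~\ref{thm:main} applies to such transductions on graphs of pathwidth at most $k$.
\end{rem}

\section{Conclusion}

On graphs of bounded linear clique-width, it is decidable whether two deterministic \CMSO-transductions agree up to isomorphism, and whether the output of a non-deterministic one depends on its guesses. The algorithms only test inputs up to a computable size; the invariants are needed to prove that this suffices. No elementary running time is possible when transductions are given by formulas, because the problems include \MSO{} satisfiability on words.

Our rank argument uses the fact that a word of length $n$ has about $n$ nested cuts. A binary tree with $n$ nodes may have only about $\log n$ nested subtrees, which is too few to contradict a polylogarithmic rank bound. The argument therefore does not extend to arbitrary tree inputs, even if the outputs have bounded linear clique-width. This raises the question of whether the rank in Theorem~\ref{thm:invariant} can be bounded in terms of $k$ alone. We also do not know whether equivalence remains decidable for $m$-valued transductions with $m\ge2$.

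\end{document}
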